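\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\Pb{\mathbb{P}}
\def\Eb{\mathbb{E}}
\def\Rb{\mathbb{R}}
\def\Zb{\mathbb{Z}}
\def\Pr{\mathbf{P}}
\def\Er{\mathbf{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Tc{\mathcal{T}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\ind{\mathbf{1}}
\def\Var{\mathrm{Var}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cly}[lem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the central limit theorems for biased randomly trapped random walks on $\Zb$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bowditch's annealed and quenched central limit theorems for biased randomly trapped random walks on $\Zb$. Both are read off from one explicit martingale, without regeneration times or a limit theorem for hitting times. The quenched theorem is obtained in functional form, with the original centring, and needs only a second moment of the holding times. As an application, we obtain both invariance principles on subcritical Galton-Watson trees conditioned to survive when the offspring law has a third moment.
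\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{MSC2010 subject classifications:} Primary 60K37, 60F05, 60F17; secondary 60G42, 60J80.}}

\section{Introduction}\label{Int}
This paper concerns the Gaussian fluctuations of biased randomly trapped random walks (RTRWs) on $\Zb$. Such a walk waits at each site for a random time whose law is itself chosen at random. The model comes from \cite{bccr} and describes motion on graphs with dead ends; see \cite{bf} for a survey of trapping for biased walks. Bowditch \cite{bow} proved an annealed invariance principle and a quenched central limit theorem for it, and treated holding times of infinite variance in \cite{bow2}. All comparisons below are with the November 2016 version of \cite{bow}.

The two theorems of \cite{bow} have separate proofs. The annealed one uses regeneration times, as in \cite{sz}, and relies on their exponential moments. The quenched one follows Goldsheid \cite{go}. It establishes a CLT for hitting times, approximates their means by computing expected local times, bounds the backtracking of the walk, and then inverts. An additional $2+\varepsilon$ moment is used twice along the way.

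We use instead the harmonic coordinates of Kozlov \cite{ko} and Molchanov \cite{mo}. The closest earlier argument is Zeitouni's proof of the annealed CLT for random walk in random environment \cite[Theorem 2.2.1]{ze}. Peterson \cite[Chapter 2]{pe} notes that this argument gives the quenched CLT only in probability, and he too passes through hitting times to obtain an almost sure functional result. For the RTRW this detour can be avoided. The corrector is a sum of i.i.d.\ variables up to a stationary term, so all that is missing is a bound on increments of an i.i.d.\ sum, and Kolmogorov's inequality supplies it.

The model is as follows. Fix $\beta>1$, and put $p:=\beta/(\beta+1)$, $q:=1-p$ and $\upsilon:=p-q$. The environment $\omega=(\omega_x)_{x\in\Zb}$ is an i.i.d.\ sequence of probability measures on $(0,\infty)$, with law $\Pr$. Under the quenched law $P^\omega$, the walk $(Y_k)_{k\geq0}$ starts at $0$ and takes independent steps $+1$ and $-1$ with probabilities $p$ and $q$. Given $Y$, the holding times $(\eta_k)_{k\geq 0}$ are independent and $\eta_k$ has law $\omega_{Y_k}$. The RTRW is the process $X$ defined by
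\[S_k:=\sum_{i<k}\eta_i,\qquad N_t:=\sup\{k\geq 0:S_k\leq t\},\qquad X_t:=Y_{N_t}.\]
(The formula in \cite{bow} has $N_t+1$ in place of $N_t$. This moves $X_t$ by one and affects neither theorem.) We write $\Pb=\Pr(\mathrm{d}\omega)P^\omega$ for the annealed law. Throughout Sections \ref{Ann} and \ref{Que} we assume that $\Eb[\eta_0^2]<\infty$. Set
\[m:=\Eb[\eta_0],\qquad \nu:=\frac{\upsilon}{m},\qquad a_x:=\frac1m\int u\,\omega_x(\mathrm{d}u).\]
The $a_x$ are i.i.d.\ with mean $1$, and their variance $\alpha^2$ is finite by Jensen's inequality. Define $J$ on $\Zb$ by $J(0)=0$ and $J(x+1)-J(x)=a_x-1$, and extend it to $\Rb$ by $J(s):=J(\lfloor s\rfloor)$.

In Section \ref{Ann} we construct a martingale $M$ such that, almost surely,
\[X_t-\nu t=M_{N_t}-J(X_t)+o(\sqrt t).\]
The martingale has a Brownian limit in almost every environment, while $J$ depends on the environment alone. This gives Theorem \ref{AIP}, which is \cite[Theorem 1]{bow}: under $\Pb$, the process $(X_{nt}-\nu nt)/\sqrt n$ converges to a Brownian motion. The variance is explicit.

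In Section \ref{Que} we show that $J(X_t)$ may be replaced by $J(\nu t)$. This gives Theorem \ref{QIP}, a quenched invariance principle with the centring of \cite{bow}, namely
\begin{equation}\label{centring}
\Gc^\omega(t):=\nu t-J(\nu t)=\nu t-\nu\,\frac{\beta+1}{\beta-1}\sum_{x=0}^{\lfloor\nu t\rfloor-1}(ma_x-m).
\end{equation}
It contains \cite[Theorem 2]{bow}, which concerns a single time and assumes in addition that $\Er[a_0^{2+\varepsilon}]<\infty$.

In Section \ref{Sub}, which is not needed for the two theorems, we deduce the corresponding results for subcritical Galton-Watson trees conditioned to survive. No result of \cite{bow} is used anywhere in the paper.

\section{A martingale and the annealed invariance principle}\label{Ann}
In this section we write the centred walk as a martingale plus an i.i.d.\ sum and deduce the annealed theorem. The symbol $\Rightarrow$ denotes convergence in distribution in $D([0,\infty),\Rb)$ with the Skorohod topology, and $B,B'$ are independent standard Brownian motions. Besides the theorems of Birkhoff and Donsker, we use four standard facts.
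\begin{enumerate}
\item[(F1)] Identically distributed, square integrable variables $U_k$ satisfy $U_k=o(\sqrt k)$ a.s.\ (Borel-Cantelli).
\item[(F2)] A martingale whose increments $D_k$ are bounded in $L^2$ is $o(k^{3/4})$ a.s. (The series $\sum k^{-3/4}D_k$ converges; apply Kronecker's lemma.)
\item[(F3)] The martingale invariance principle \cite[Theorem 3.2]{he}. Let $(M_k,\Fc_k)$ be a square integrable martingale with $M_0=0$ and $D_k=M_{k+1}-M_k$. Suppose that for a constant $\gamma>0$ and every $\varepsilon>0$, almost surely,
\[\frac1n\sum_{k<n}E[D_k^2\,|\,\Fc_k]\to\gamma^2\qquad\text{and}\qquad\frac1n\sum_{k<n}E\big[D_k^2\ind_{\{|D_k|>\varepsilon\sqrt n\}}\,\big|\,\Fc_k\big]\to0.\]
Then $(M_{\lfloor nt\rfloor}/\sqrt n)_{t\geq0}\Rightarrow\gamma B$.
\item[(F4)] Suppose that $Z^n\Rightarrow Z$ with $Z$ continuous, and that $\varphi\geq0$ is a random, locally bounded function with $\varphi(t)/t\to c$ a.s. Then $Z^n_{\varphi(nt)/n}-Z^n_{ct}\to0$ in probability, uniformly for $t$ in compact sets. (Indeed, $\varphi(nt)/n\to ct$ locally uniformly, and the $Z^n$ are asymptotically equicontinuous.)
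\end{enumerate}

Let $(\theta^x\omega)_y:=\omega_{x+y}$. Since $Y$ is independent of $\omega$, each $\theta^{Y_k}\omega$ has law $\Pr$. We begin with a special case of Kakutani's random ergodic theorem \cite{ka}; compare \cite[Lemma 2.1]{cw}.

\begin{lem}\label{erg}
If $f\in L^1(\Pr)$, then $n^{-1}\sum_{k<n}f(\theta^{Y_k}\omega)\to\Er[f]$, $\Pb$-a.s.
\end{lem}
\begin{proof}
The sequence $(\theta^{Y_k}\omega)_{k\geq0}$ is stationary. By Birkhoff's theorem the averages converge a.s.\ and in $L^1$, and the limit depends continuously on $f\in L^1$. It is therefore enough to identify the limit when $f$ is bounded and depends only on $\omega_{-l},\dots,\omega_l$. Given $Y$, each term has mean $\Er[f]$, and the terms with indices $j<k$ are independent if $|Y_k-Y_j|>2l$. Their covariance under $\Pb$ is thus at most $\Var(f)\,\Pb(|Y_{k-j}|\leq 2l)$ in absolute value, which tends to $0$ as $k-j\to\infty$. Hence the averages converge to $\Er[f]$ in $L^2$.
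\end{proof}

We now define the martingale. Let
\[r_x:=\sum_{j\geq1}\beta^{-j}a_{x-j},\qquad h(x):=x+J(x)-r_x+r_0,\qquad M_k:=h(Y_k)-\nu S_k.\]
The sequence $(r_x)$ is stationary, positive and, by Minkowski's inequality, square integrable. Directly from the definitions,
\begin{equation}\label{rec}
\beta r_{x+1}=r_x+a_x\qquad\text{and hence}\qquad h(x+1)-h(x)=(\beta-1)r_{x+1}.
\end{equation}
Write $D_k:=M_{k+1}-M_k$ and $\Fc_k:=\sigma(\omega,Y_0,\dots,Y_k,\eta_0,\dots,\eta_{k-1})$.

\begin{prp}\label{mart}
Under $\Pb$, the process $M$ is a martingale with identically distributed increments, and $\gamma^2:=\Eb[D_0^2]\in(0,\infty)$. For $\Pr$-a.e.\ $\omega$, under $P^\omega$,
\[M^n:=(M_{\lfloor nt\rfloor}/\sqrt n)_{t\geq0}\Rightarrow\gamma B.\]
\end{prp}
\begin{proof}
Condition on $\Fc_k$ and write $x=Y_k$. By \eqref{rec},
\[D_k=-\nu\eta_k+\begin{cases}\phantom{-}(\beta-1)r_{x+1}&\text{with probability }p,\\-(\beta-1)r_x&\text{with probability }q,\end{cases}\]
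where $\eta_k$ has law $\omega_x$ and is independent of the step. Since $p=\beta q$ and $(\beta-1)q=\upsilon=\nu m$, the conditional mean is
\[-\nu ma_x+\upsilon(\beta r_{x+1}-r_x)=0.\]
Moreover, the conditional law of $D_k$ is the law of $D_0$ under $P^{\theta^{Y_k}\omega}$. So the increments are identically distributed under $\Pb$, and
\begin{equation}\label{gam}
\gamma^2=\nu^2\,\Er[\Var_{P^\omega}(\eta_0)]+pq(\beta-1)^2\,\Er[(r_0+r_1)^2]\in(0,\infty).
\end{equation}
In particular, $M$ is a square integrable $P^\omega$-martingale for $\Pr$-a.e.\ $\omega$.

Apply Lemma \ref{erg} to $f_K(\omega):=E^\omega[D_0^2\ind_{\{|D_0|>K\}}]$ for $K=0,1,2,\dots$. By Fubini's theorem, for $\Pr$-a.e.\ $\omega$ we have $P^\omega$-a.s.\ that, for every $K$,
\[\frac1n\sum_{k<n}E^\omega\big[D_k^2\ind_{\{|D_k|>K\}}\,\big|\,\Fc_k\big]\to\Eb\big[D_0^2\ind_{\{|D_0|>K\}}\big].\]
Taking $K=0$ gives the first condition of (F3), and letting $K\to\infty$ gives the second.
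\end{proof}

Next we express the walk in terms of $M$ and $J$. Write $x^+:=\max(x,0)$.

\begin{prp}\label{dec}
We have $\Pb$-a.s.\ that $N_t/t\to1/m$, that $X_t=\nu t+o(t^{3/4})$ and that
\begin{equation}\label{main}
X_t-\nu t=M_{N_t}-J(X_t^+)+o(\sqrt t).
\end{equation}
\end{prp}
\begin{proof}
The definition of $M$ reads
\begin{equation}\label{id}
Y_k-\nu S_k=M_k-J(Y_k)+r_{Y_k}-r_0.
\end{equation}
Almost surely $Y_k/k\to\upsilon>0$. By (F1), both $r_{Y_k}$ and $\eta_k$ are $o(\sqrt k)$. By (F2), both $M_k$ and $J(k)$ are $o(k^{3/4})$. The right side of \eqref{id} is therefore $o(k^{3/4})$, which gives $S_k/k\to m$ and so $N_t/t\to1/m$. Now put $k=N_t$ in \eqref{id}. Since $0\leq t-S_{N_t}<\eta_{N_t}=o(\sqrt t)$, and $X_t=X_t^+$ for large $t$, the other two claims follow.
\end{proof}

The walk makes finitely many jumps in bounded time, so the error term in \eqref{main} is locally bounded. Its supremum over $[0,nT]$ is consequently $o(\sqrt n)$ a.s.\ for each $T$. We use the same observation for the other $o(\sqrt t)$ terms below.

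\begin{thm}\label{AIP}
Let $\beta>1$ and $\Eb[\eta_0^2]<\infty$, and put $\varsigma^2:=\gamma^2/m+\nu\alpha^2\in(0,\infty)$. Then, under $\Pb$,
\[\left(\frac{X_{nt}-\nu nt}{\varsigma\sqrt n}\right)_{t\geq0}\Rightarrow B.\]
\end{thm}
\begin{proof}
The process $J^n:=(J(nt)/\sqrt n)_{t\geq0}$ is a function of $\omega$, and $J^n\Rightarrow\alpha B'$ by Donsker's theorem. For bounded continuous functionals $F$ and $G$,
\[\Eb[F(M^n)G(J^n)]=\Er\big[E^\omega[F(M^n)]\,G(J^n)\big]\to E[F(\gamma B)]\,E[G(\alpha B')],\]
because $E^\omega[F(M^n)]$ converges a.s.\ and boundedly to the constant $E[F(\gamma B)]$ by Proposition \ref{mart}. Thus $(M^n,J^n)$ converges jointly to $(\gamma B,\alpha B')$. By Proposition \ref{dec} and (F4), applied with $\varphi(t)=N_t$ and with $\varphi(t)=X_t^+$,
\[\frac{X_{nt}-\nu nt}{\sqrt n}-\big(M^n_{t/m}-J^n_{\nu t}\big)\to0\]
in probability, uniformly on compact sets. The limit is therefore $\gamma B_{t/m}-\alpha B'_{\nu t}$, a Brownian motion with variance $\varsigma^2$.
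\end{proof}

The constant can be made explicit. The variable $r_0+r_1=\beta^{-1}a_0+(1+\beta^{-1})r_0$ has mean $2/(\beta-1)$ and variance $2\alpha^2/(\beta(\beta-1))$, so \eqref{gam} becomes
\[\gamma^2=1-\upsilon^2+\nu^2\,\Er[\Var_{P^\omega}(\eta_0)]+\frac{2\upsilon^2\alpha^2}{\beta-1}.\]

\section{The quenched invariance principle}\label{Que}
In this section we replace $J(X_t^+)$ by $J(\nu t)$ in \eqref{main}. The two arguments differ by $o(t^{3/4})$, so we need to control $J$ on windows of that length. The required bound belongs to the theory of delayed sums of Chow \cite{ch} and Lai \cite{la}. We prove it with the stopping argument behind Hoffmann-J\o rgensen's inequality \cite{hj}: a walk with small steps which moves far must move a moderate distance twice.

\begin{lem}\label{osc}
Let $I_j:=[j^4,(j+2)^4]\cap\Zb$ and $\Delta_j:=\max_{x\in I_j}|J(x)-J(j^4)|$. Then $\Delta_j=o(j^2)$, $\Pr$-a.s.
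\end{lem}
\begin{proof}
Fix $\varepsilon>0$ and write $\lambda:=\varepsilon j^2$. The block $I_j$ spans at most $80j^3$ steps of the random walk $J$. By Kolmogorov's inequality, the probability that $J$ moves further than $\lambda$ from its starting value within $80j^3$ steps is at most $80j^3\alpha^2/\lambda^2=C/j$, where $C:=80\alpha^2/\varepsilon^2$.

Let $A_j$ be the event that $\Delta_j>3\lambda$ and $|a_x-1|\leq\lambda$ for all $x\in I_j$. Let $z$ be the first point of $I_j$ with $|J(z)-J(j^4)|>\lambda$. On $A_j$ this point exists and $|J(z)-J(j^4)|\leq2\lambda$, so some later $x\in I_j$ has $|J(x)-J(z)|>\lambda$. The strong Markov property at $z$ gives
\[\Pr(A_j)\leq(C/j)^2.\]
Hence a.s.\ only finitely many $A_j$ occur. By (F1), a.s.\ $\max_{x\in I_j}|a_x-1|\leq\varepsilon j^2$ for all large $j$. It follows that $\Delta_j\leq3\varepsilon j^2$ for all large $j$.
\end{proof}

Recall the centring $\Gc^\omega$ from \eqref{centring}, and let $\Phi$ be the standard normal distribution function.

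\begin{thm}\label{QIP}
Let $\beta>1$ and $\Eb[\eta_0^2]<\infty$, and put $\vartheta^2:=\gamma^2/m\in(0,\infty)$. Then, for $\Pr$-a.e.\ $\omega$, under $P^\omega$,
\[\left(\frac{X_{nt}-\Gc^\omega(nt)}{\vartheta\sqrt n}\right)_{t\geq0}\Rightarrow B.\]
In particular, for $\Pr$-a.e.\ $\omega$,
\[\lim_{t\to\infty}\ \sup_{x\in\Rb}\left|P^\omega\left(\frac{X_t-\Gc^\omega(t)}{\vartheta\sqrt t}\leq x\right)-\Phi(x)\right|=0.\]
\end{thm}
\begin{proof}
By Proposition \ref{dec}, $\Pb$-a.s.\ $X_t=\nu t+o(t^{3/4})$, so the fourth roots of $X_t^+$ and $\lfloor\nu t\rfloor$ differ by $o(1)$. For large $t$ the two points therefore lie in a common block $I_j$, with $j\sim(\nu t)^{1/4}$. Lemma \ref{osc} gives $|J(X_t^+)-J(\nu t)|\leq2\Delta_j=o(\sqrt t)$, and \eqref{main} becomes
\[X_t-\Gc^\omega(t)=M_{N_t}+o(\sqrt t).\]
By Fubini's theorem, this and $N_t/t\to1/m$ hold $P^\omega$-a.s.\ for $\Pr$-a.e.\ $\omega$. Proposition \ref{mart} and (F4) now show that, under $P^\omega$,
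\[\big((X_{nt}-\Gc^\omega(nt))/\sqrt n\big)_{t\geq0}\Rightarrow(\gamma B_{t/m})_{t\geq0},\]
which is the first claim. For the second, take $n=\lfloor t\rfloor$ and evaluate the process at time $t/n\to1$. The convergence is uniform in $x$ because $\Phi$ is continuous.
\end{proof}

In \cite{bow} the quenched variance is given as $\nu^3\Er[\Var_{P^\omega}(\tau_1)]$, where $\tau_1$ is the hitting time of $1$ by $X$. This equals our $\vartheta^2$. Indeed, let $T$ be the hitting time of $1$ by $Y$, so that $\tau_1=S_T$ and $\Eb[T]=1/\upsilon$. Since $Y$ is independent of $\omega$,
\[\Eb\Big[\sum_{k<T}D_k^2\Big]=\Eb\Big[\sum_{k<T}f_0(\theta^{Y_k}\omega)\Big]=\frac{\gamma^2}{\upsilon}.\]
By optional stopping, $M_T=h(1)-\nu\tau_1$ has quenched mean zero and $\Eb[M_T^2]=\gamma^2/\upsilon$. Hence $\nu^3\Er[\Var_{P^\omega}(\tau_1)]=\nu\gamma^2/\upsilon=\vartheta^2$.

\section{Walks on subcritical Galton-Watson trees}\label{Sub}
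In this section we apply the two theorems to the example which motivated \cite{bow}. Let $\xi$ be an offspring variable with mean $\mu\in(0,1)$ and variance $\sigma^2$, and let $\xi^*$ be its size-biased version. The tree $\Tc^*$ conditioned to survive \cite{ke} consists of a path $\rho_0,\rho_1,\dots$ with i.i.d.\ finite branches $\Bc_x$ rooted at the $\rho_x$. In $\Bc_x$ the root has a number of children distributed as $\xi^*-1$, and each child starts an independent Galton-Watson tree. The $\beta$-biased walk $W$ starts at $\rho_0$ and chooses its next vertex by giving weight $\beta$ to each child and weight $1$ to the parent, if there is one. We write $|W_n|$ for its distance from $\rho_0$.

As in \cite{bow}, we compare $W$ with an RTRW. Extend the tree by vertices $\rho_x$ and independent branches $\Bc_x$ for $x<0$, with $\rho_{x-1}$ the parent of $\rho_x$. Let $\widetilde W$ be the $\beta$-biased walk from $\rho_0$ on the extended tree, and let $X_t$ be the index of the branch containing $\widetilde W_{\lfloor t\rfloor}$. On leaving $\Bc_x$, the walk moves to $\rho_{x+1}$ with probability $p$, independently of its past. So $X$ is an RTRW in which $\omega_x$ is the law of the exit time from $\Bc_x$, started at $\rho_x$.

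Let $Z_n$ be the size of generation $n$ of $\Bc_0$, and put $\Cc:=1+\beta+\sum_{n\geq1}\beta^nZ_n$.

\begin{lem}\label{mom}
If $1<\beta<\mu^{-1/2}$ and $\Er[\xi^3]<\infty$, then $\Er[\Cc^2]<\infty$ and $\Eb[\eta_0^2]<\infty$.
\end{lem}
\begin{proof}
Generation $n$ of an ordinary Galton-Watson tree has second moment $\mu^{2n}+\sigma^2\mu^{n-1}(1-\mu^n)/(1-\mu)=O(\mu^n)$. The variable $Z_{n+1}$ is a sum of $\xi^*-1$ independent copies of this generation size, and $\Er[(\xi^*)^2]=\Er[\xi^3]/\mu<\infty$. Hence $\Er[Z_n^2]=O(\mu^n)$ by Cauchy-Schwarz. As $\beta\sqrt\mu<1$, Minkowski's inequality gives $\Er[\Cc^2]<\infty$.

Merge $\rho_{-1}$ and $\rho_1$ into one vertex $\partial$, joined to $\rho_0$ by an edge of conductance $1+\beta$. Give conductance $\beta^n$ to the edges of $\Bc_0$ between generations $n-1$ and $n$. Then $\eta_0$ is the hitting time $H$ of $\partial$ for the walk from $\rho_0$ on this finite network. The conductances sum to $\Cc$, and the resistance between $\partial$ and any vertex is at most $R:=(\beta+1)^{-1}+(\beta-1)^{-1}$.

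The commute time identity \cite[Chapter 2]{lp} states that the expected round trip between two vertices is twice the sum of the conductances times the effective resistance between them. So $E_y[H]\leq2R\Cc$ for every starting vertex $y$. By the Markov property,
\[E_{\rho_0}[H^2]\leq2E_{\rho_0}\Big[\sum_{k<H}(H-k)\Big]\leq2E_{\rho_0}[H]\max_yE_y[H]\leq8R^2\Cc^2.\]
Averaging over $\Bc_0$ completes the proof.
\end{proof}

The same identity for the pair $\rho_0,\partial$ gives $E_{\rho_0}[H]+1=2\Cc/(1+\beta)$. Since $\Er[Z_n]=(\sigma^2-\mu(1-\mu))\mu^{n-2}$ for $n\geq1$, we recover the speed found in \cite{bow}:
\[\nu=\frac{\mu(\beta-1)(1-\beta\mu)}{\mu(\beta+1)(1-\beta\mu)+2\beta(\sigma^2-\mu(1-\mu))}.\]

\begin{cly}\label{tree}
If $1<\beta<\mu^{-1/2}$ and $\Er[\xi^3]<\infty$, then the conclusions of Theorems \ref{AIP} and \ref{QIP} hold with $|W_{\lfloor t\rfloor}|$ in place of $X_t$, the latter for almost every tree $\Tc^*$.
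\end{cly}
\begin{proof}
By Lemma \ref{mom}, both theorems apply to $X$. Delete from $\widetilde W$ its excursions from $\rho_0$ through $\rho_{-1}$. What remains has the law of $W$, and we take it to be $W$. The number $L$ of deleted steps is a.s.\ finite because $X_t\to\infty$. Thus $W_n=\widetilde W_{n'}$ for some $n'\in[n,n+L]$, and
\[\big||W_n|-X_n\big|\leq L+\max_{0\leq x\leq n}\mathrm{height}(\Bc_x).\]
The heights are identically distributed, and square integrable since $\mathrm{height}(\Bc_0)\leq\Cc$. By (F1) the right side is $o(\sqrt n)$ a.s., so both limits pass from $X$ to $|W|$. Finally, $\Gc^\omega$ and the quenched law of $W$ depend on the extended tree only through $\Tc^*$.
\end{proof}

The annealed half of Corollary \ref{tree} is \cite[Corollary 4.11]{bow}. The quenched half gives the CLT of \cite[Proposition 4.13]{bow} in functional form, with $\Er[\xi^3]<\infty$ in place of $\Er[\xi^{3+\delta}]<\infty$. The centring there sums over $1\leq x\leq\lfloor\nu t\rfloor$, so it differs from \eqref{centring} by $|a_{\lfloor\nu t\rfloor}-a_0|=o(\sqrt t)$.

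\end{document}
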